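# Asymptotically Optimal Miner Revenue in Bayesian Transaction Fee Mechanism Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transaction fee mechanism (TFM) should make users bid truthfully, resist miner–user collusion, and still pay the miner. Chen, Simchi-Levi, Zhao and Zhou showed that these goals are compatible under Bayesian incentive compatibility. Their mechanism tolerates one colluding user and earns a small, distribution-dependent fraction of the optimal auction revenue OPT. We show that almost all of OPT is attainable. For block size $k$ and any i.i.d. valuations in $[0,1]$, we construct a TFM with the same incentive properties and expected miner revenue at least $\mathrm{OPT}-\sqrt{k\ln(k+1)}-3\sqrt k$. It also withstands any number of fake bids by a user, and its fees and revenue are never negative. A matching lower bound shows that the worst-case loss is $\sqrt{k\ln k}\pm O(\sqrt k)$. We also answer their question about larger coalitions. If Sybil-proofness is dropped, the same revenue is attainable against coalitions of every size. If it is kept, near-optimal revenue is impossible in general, but we still obtain more than twice the earlier revenue.

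**Keywords:** blockchain, mechanism design, Bayesian game, collusion.

## 1. Introduction

A block holds at most $k$ transactions, so users bid for its space. A *transaction fee mechanism* (Roughgarden 2021) decides which transactions are confirmed, what their owners pay, and how much of that money reaches the miner. The remainder is burnt.

Two features separate this problem from ordinary auction design. The miner can sign side contracts with users, and a user can bid under many identities. Side contracts alone are a severe obstacle: if truthful bidding is dominant and the miner cannot profitably collude with one user, the miner earns nothing (Chung and Shi 2023).

### 1.1 Research Question: How Much Revenue Does Collusion-Proofness Cost?

Chen, Simchi-Levi, Zhao and Zhou (2022), henceforth CSZZ, escape this impossibility by requiring only that truthful bidding be a Bayesian Nash equilibrium. Their main theorem assumes $n\ge\max\{\lambda_0k,30\}$ users, where $\lambda_0>e/(e-1)$. Their TFM resists collusion with one user and, for large $n$, up to $Cn$ fake bids for any fixed $C<1$. Its expected miner revenue is

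$$g(\lambda_0)\,\frac{n-1}{n}\cdot\frac{\mu_2^2\,k}{2e},\qquad g(\lambda_0)\le 1,\quad \mu_2=\mathbb E[v^2]. \tag{1}$$

Here $\mu_2$ is their parameter $c_\rho$, as it is used in their proofs and examples.

For uniform valuations, (1) is below $0.021k$, while OPT tends to $k$ as $n$ grows. For other distributions the ratio is arbitrarily small. CSZZ also leave open the case of two or more colluding users. This suggests the following question.

> *How close to the optimal auction revenue can a truthful, collusion-proof TFM come, and how does the answer depend on the size of the coalition?*

### 1.2 Summary of Contributions

Throughout the paper, $\mu=\mathbb E[v]>0$ and

$$\Lambda(z)=\sqrt{z\ln(1+z)}+3\sqrt z .$$

1. **Near-optimal revenue.** Our main mechanism keeps all incentive and feasibility properties in the main theorem of CSZZ and earns at least $\mathrm{OPT}-\Lambda(\mathrm{OPT})$. For each fixed distribution, the approximation ratio tends to $1$ as $n\to\infty$, uniformly in $k$. No relation between $n$ and $k$ is needed (Theorem 2).

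2. **A matching lower bound.** For some distributions, every truthful and collusion-proof TFM loses $\sqrt{k\ln k}-O(\sqrt k)$. Our loss is therefore optimal, including its leading constant (Theorem 3).

3. **Coalitions of any size.** Without Sybil-proofness, the same revenue is attainable against arbitrary coalitions, and for $k=1$ we find the exact optimum (Theorem 4).

4. **Large coalitions together with fake bids.** A closed-form TFM resists both and earns more than twice (1) in every instance covered by CSZZ (Theorem 5). No such TFM can have a distribution-free approximation ratio (Theorem 6).

| Mechanism | Colluding users | Fake bids by a user | Fees and revenue always $\ge0$ | Expected revenue |
|---|---|---|---|---|
| CSZZ | 1 | $Cn$, $C<1$ | no | $<\mu_2^2k/(2e)$ |
| Theorem 2 | 1 | any number | yes | $\ge\mathrm{OPT}-\Lambda(\mathrm{OPT})$ |
| Theorem 4 | any number | no guarantee | no | $\ge\mathrm{OPT}-\Lambda(\mathrm{OPT})$ |
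| Theorem 5 | any number | $n$ | no | $\mu^2\min\{k,n/2\}/2$ |

*Table 1. Guarantees with $n$ users.*

## 2. Related Work

### 2.1 Collusion-Proof TFM Design

Side-contract-proofness is due to Chung and Shi (2023). Shi, Chung and Wu (2023) and Ganesh, Thomas and Weinberg (2024) prove Bayesian versions of the zero-revenue barrier. These require exact incentives for a miner who can inject bids. Like CSZZ, we let coalitions misreport values and control the miner's injections and deletions only approximately.

Gafni and Yaish (2022) obtain approximately optimal revenue under Bayesian truthfulness and OCA-proofness, a notion that allows a coalition to profit at other users' expense. Gafni (2025) studies when resistance to small coalitions implies resistance to large ones. Zhang, Park and Wu (2026) obtain positive revenue under a notion that permits profitable collusion if it harms nobody else.

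**Comparison with Wu, Shi and Chung (2024).** Apart from CSZZ, this is the closest work. It assumes multi-party computation and at least $h$ honest users, and earns $\Theta(\min\{h,k\})$ times the median valuation. Its exact guarantee allows one colluding user and $O(\sqrt{h/\log h})$ strategic bids. Its users have dominant strategies and its miners have exact Bayesian incentives, which we do not provide. On the other hand, its coalition cannot see the honest bids, whereas ours can. We borrow its idea of making revenue a saturating function of a bid count, with a small correction that makes incentives exact.

We know of no earlier improvement of (1) in the model of CSZZ.

### 2.2 Bayesian Mechanism Design

Our benchmark is the optimal auction of Myerson (1981), which we bound by the standard ex-ante relaxation (Yan 2011, Alaei 2014). Rank-based auctions were used to approximate it by Chawla, Hartline and Nekipelov (2014).

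Replacing a realized externality by its expectation goes back to d'Aspremont and Gérard-Varet (1979). The mechanisms in Section 7 are *full-insurance* auctions in the sense of Bose, Ozdenoren and Pape (2006), built on convex potentials as in Rochet (1987). Section 4 works within the auxiliary mechanism method of CSZZ, with a different allocation rule and variation term.

## 3. Preliminaries

### 3.1 The Basic Model

Valuations are i.i.d. from a known distribution $F$ on $[0,1]$, which may have atoms. We write $n$ for the number of users the designer plans for, and $N$ for the number of bids actually received.

For every $N$ and $\mathbf b\in[0,1]^N$, a TFM specifies:

- confirmation probabilities $a_i(\mathbf b)\in[0,1]$ with $\sum_i a_i\le k$;
- expected fees $P_i(\mathbf b)$;
- miner revenue $r(\mathbf b)$.

These functions are bounded and measurable for each $N$. Any such probabilities can be realized by a lottery over sets of at most $k$ bids. Only confirmed users pay, and a confirmed user pays $P_i/a_i$. We therefore require $P_i=0$ whenever $a_i=0$.

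A user of value $v$ has utility $va_i-P_i$. We write $u_i(\mathbf b)=b_ia_i(\mathbf b)-P_i(\mathbf b)$ for her truthful utility, and $\mathrm{Rev}_N$ for $\mathbb E[r]$ with $N$ truthful users.

### 3.2 Incentive and Collusion-Proof Conditions

**Definition 1 (U-BNIC).** A TFM is *user Bayesian Nash incentive compatible* if bidding $v$ maximizes the expected utility of a user of any value $v\in[0,1]$ when the others bid truthfully.

**Definition 2 ($c$-SCP).** A TFM is *$c$-side-contract-proof* if, for every value vector $\mathbf v$, every set $T$ of at most $c$ users, and every $\mathbf b$ that agrees with $\mathbf v$ outside $T$,

$$r(\mathbf b)+\sum_{i\in T}\big(v_ia_i(\mathbf b)-P_i(\mathbf b)\big)\le r(\mathbf v)+\sum_{i\in T}u_i(\mathbf v).$$

It is *$\infty$-SCP* if this holds for all $c$.

**Definition 3 (U-SP).** A TFM is *user Sybil-proof for $m$ users and $l$ fake bids* if, among $m$ truthful users, none can raise her expected utility, whatever her value, by adding $l$ arbitrary bids for worthless transactions. It is *strongly U-SP* if this holds for all $m\ge1$ and $l\ge0$, even when she may also misreport her real value.

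CSZZ require U-SP for large $m$ and $l\le Cm$. We will repeatedly use the following form of Myerson's lemma.

**Lemma 1 (Myerson 1981).** *Let $a:[0,1]\to[0,1]$, $P:[0,1]\to\mathbb R$, and $g(t)=ta(t)-P(t)$. Then $g(v)\ge va(\beta)-P(\beta)$ for all $v,\beta$ if and only if $a$ is non-decreasing and $g(v)=g(0)+\int_0^va(t)\,dt$ for all $v$.*

### 3.3 Rationality and Feasibility Requirements

Each of the following conditions is imposed at every bid vector.

- **User individual rationality (UIR):** $u_i\ge0$.
- **Budget feasibility (BF):** $r\le\sum_iP_i$, or equivalently $r+\sum_iu_i\le\sum_ib_ia_i$.
- **No free lunch (NFL):** $P_i=0$ if $b_i=0$.
- **Miner individual rationality (MIR):** $r\ge0$.

We call a TFM *valid* if, for every $N$, it is symmetric, U-BNIC, 1-SCP, UIR, BF and NFL. As in CSZZ, validity does not exclude negative fees or revenue at some bid vectors.

### 3.4 The Revenue Benchmark

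Let OPT be the optimal expected total payment of a Bayesian incentive compatible, interim individually rational $k$-unit auction with $n$ bidders. This benchmark has no collusion constraint and no burning. Every TFM that is U-BNIC, UIR and BF satisfies $\mathrm{Rev}_n\le\mathrm{OPT}\le k$.

An *offer* is a pair $(p,d)\in[0,1]\times[0,n]$ with $n\Pr[v\ge p]\ge d$, that is, a price at which expected demand is at least $d$. A *plan* is a finite list of offers $(p_h,d_h)$ with weights $\lambda_h\ge0$ such that $\sum_h\lambda_h\le1$ and $\sum_h\lambda_hd_h\le k$. Its *guarantee* is

$$G=\sum_h\lambda_h\,p_h\,\big(d_h-\Lambda(d_h)\big)^+ .$$

**Lemma 2.**

*(a) Some plan with at most three offers has $G\ge\mathrm{OPT}-\Lambda(\mathrm{OPT})$.*

*(b) For every $F$ and $\eta>0$ there is an $n_0$ such that, for all $n\ge n_0$ and $k\ge1$, some plan has $G\ge(1-\eta)\mathrm{OPT}$.*

The proof is in Appendix A.1. It remains to turn the guarantee of a plan into miner revenue.

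## 4. The Rank Kernel Method

### 4.1 From Kernels to Mechanisms

We describe a TFM by functions of a level $t\in[0,1]$ and a rank $s\in\{1,2,\dots\}$. The *allocation kernel* $w(t,s)$ is the confirmation probability of a bid $t$ of rank $s$. The *utility kernel* $\omega_N(t,s)$ is the rate at which a bidder collects utility at level $t$ when $s$ bids exceed that level. Both are measurable and take values in $[0,1]$. Only the utility kernel depends on $N$.

> **Mechanism 1 (kernel mechanism).** Sort the bids in decreasing order, breaking ties by a uniformly random priority order. Let $\rho_i$ be the rank of bid $i$, and let $s_t=|\{i:b_i>t\}|$. Set
>
> $$a_i=\mathbb E_{\rm ties}\,w(b_i,\rho_i),\qquad P_i=b_ia_i-\int_0^{b_i}\omega_N(t,s_t)\,dt,$$
>
> $$r=\int_0^1\sum_{s=1}^{s_t}\big(w(t,s)-\omega_N(t,s)\big)\,dt .$$

For monotone $w$, the choice $\omega_N=w$ gives a dominant-strategy auction that burns all fees. In the language of CSZZ, this is the auxiliary mechanism, and $w-\omega_N$ generates the variation term.

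### 4.2 Admissible Kernels

Let $q_t=\Pr[v>t]$, and let $S_t^m$ have the law of $1+\mathrm{Bin}(m-1,q_t)$. This is the count $s_t$ faced by a user who bids above $t$ against $m-1$ truthful rivals.

**Definition 4.** The kernels are *admissible* if the following hold for every $N$.

- **(K1)** $w$ is non-decreasing in $t$. Both $w$ and $\omega_N$ are non-increasing in $s$.
- **(K2)** $\mathbb E\,\omega_N(t,S_t^m)\le\mathbb E\,w(t,S_t^m)$ for all $t$ and $m\le N$, with equality when $m=N$.
- **(K3)** $\int_0^\beta\omega_N(t,s)\,dt\le\beta\,w(\beta,s)$ for all $\beta$ and $s$.
- **(K4)** $\sum_{s'\le s}\omega_N(t,s')\le\sum_{s'\le s}w(t,s')$ for all $t$ and $s$.

Their *capacity* is $\sum_sw(1,s)$.

The equality in (K2) gives Bayesian truthfulness. The inequality prevents a user from gaining by inflating $N$. Conditions (K3) and (K4) keep fees and revenue non-negative.

**Theorem 1.** *For admissible kernels of capacity at most $k$, Mechanism 1 is valid, strongly U-SP and MIR, and all its fees are non-negative.*

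The proof is in Appendix A.2. Admissibility is preserved by non-negative combinations of total weight at most one, and capacity and revenue are linear in the kernels. We can therefore treat one offer at a time.

## 5. The Proposed Mechanism for a Single Offer

Fix an offer $(p,d)$ with $p>0$ and $d>\Lambda(d)$. Other offers contribute nothing to $G$. Define

$$y=\sqrt{\ln(1+d)},\qquad \zeta=e^{-(y+1)^2/2},\qquad \varepsilon=2\zeta y^2,$$

$$j=\big\lfloor d-(y+1)\sqrt d\big\rfloor,\qquad K=\lceil2d\rceil,\qquad p_0=\frac p{1+d}. \tag{2}$$

### 5.1 Allocation Kernel: Top Bids and a Logarithmic Lottery

The top $j$ bids are almost certainly confirmed, and the top $K$ bids take part in a small additional lottery:

$$w(t,s)=(1-\varepsilon)\mathbf 1\{s\le j\}+x(t)\mathbf 1\{s\le K\},\qquad
x(t)=\begin{cases}0,&t<p_0,\\ 2\zeta\ln(t/p_0),&p_0\le t<p,\\ \varepsilon,&t\ge p.\end{cases} \tag{3}$$

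The function $x$ is continuous and non-decreasing.

### 5.2 Utility Kernel: Conditional Averaging

For $q\in(0,1)$ and $S=1+\mathrm{Bin}(N-1,q)$, let

$$\gamma(N,q)=\Pr[S\le j\mid S\le K],$$

and extend $\gamma$ to $q=1$ by continuity. At levels in $[p_0,p)$ we replace $w$ by its conditional average over the first $K$ ranks:

$$\omega_N(t,s)=\begin{cases}\big((1-\varepsilon)\gamma(N,q_t)+x(t)\big)\mathbf 1\{s\le K\},&N\ge n\text{ and }p_0\le t<p,\\ w(t,s),&\text{otherwise.}\end{cases} \tag{4}$$

For $N<n$ the miner receives nothing. For $N\ge n$ she receives

$$r=(1-\varepsilon)\int_{p_0}^p\big[\min\{s_t,j\}-\gamma(N,q_t)\min\{s_t,K\}\big]\,dt. \tag{5}$$

The cutoff $j$ lies far enough below $d$ that $\gamma\le2\zeta$ and, with high probability, $s_t\ge j$. Hence (5) is close to $pj$.

The averaging gives bids of ranks $j+1,\dots,K$ a small rebate, which would attract fake bids. The lottery removes this incentive. Its Myerson payment grows at rate $tx'(t)=2\zeta$, which covers the rebate at every level, and it uses only $O(\sqrt d)$ capacity.

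**Proposition 1.** *The kernels (3)–(4) are admissible and have capacity at most $d$. The revenue never exceeds $\bar r=(1-\varepsilon)(p-p_0)j$, and for every $N\ge n$,*

$$\mathrm{Rev}_N\ \ge\ \bar r-0.57\,p\sqrt d\ \ge\ p\,\big(d-\Lambda(d)\big).$$

The proof is in Appendix A.3.

## 6. Mechanism for General Plans

### 6.1 How Much Revenue Can the Miner Keep?

> **Mechanism 2.** Given a plan, discard the offers with $p_h=0$ or $d_h\le\Lambda(d_h)$. Form the kernels (3)–(4) for each remaining offer, add them with weights $\lambda_h$, and run Mechanism 1.

**Theorem 2 (Main Theorem).** *For every distribution $F$ on $[0,1]$, all $k,n\ge1$ and every plan, Mechanism 2 is symmetric, U-BNIC, 1-SCP, UIR, BF, NFL and MIR for every number of bids. It is strongly U-SP, and its fees are non-negative. Moreover:*

*(a) For a suitable plan and all $N\ge n$,*

$$\mathrm{Rev}_N\ \ge\ \mathrm{OPT}-\Lambda(\mathrm{OPT})\ \ge\ \mathrm{OPT}-\sqrt{k\ln(k+1)}-3\sqrt k .$$

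*(b) For every $F$ and $\eta>0$ there is an $n_0$ such that, for all $n\ge n_0$ and $k\ge1$, a suitable plan gives $\mathrm{Rev}_N\ge(1-\eta)\mathrm{OPT}$ for all $N\ge n$.*

*Proof.* By Proposition 1, the combined kernels are admissible, have capacity at most $\sum_h\lambda_hd_h\le k$, and give $\mathrm{Rev}_N\ge G$. Apply Theorem 1 and Lemma 2. ∎

For example, take uniform valuations, $k=4000$ and $n\ge2k$. The ex-ante bound in Appendix A.1 gives $\mathrm{OPT}\le k(1-k/n)$. The single offer $(1-k/n,\,k)$ therefore earns more than 90% of OPT. The revenue (1) is less than 5% of OPT.

### 6.2 How Much Revenue Must the Miner Lose?

The next bound assumes neither Sybil-proofness nor MIR, and it allows negative fees.

**Theorem 3.** *There is an absolute constant $C_0$ with the following property. For all $n>k\ge3$ there is a distribution with positive density on $[0,1]$ under which every U-BNIC, 1-SCP, UIR and BF mechanism satisfies*

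$$\mathrm{Rev}_n\le\mathrm{OPT}-\sqrt{(1-k/n)\,k\ln k}+C_0\sqrt k .$$

The proof is in Appendix A.4. Taking $n\ge k^2$ and combining with Theorem 2, the worst-case loss over $n$ and $F$ is $\sqrt{k\ln k}\pm O(\sqrt k)$.

### 6.3 Almost Miner Incentive Compatibility

CSZZ prove that exact miner incentive compatibility rules out positive expected revenue for valid TFMs. Mechanism 2 satisfies an approximate version that puts no limit on the size of the deviation.

**Proposition 2.** *Suppose there are at least $n$ truthful users. A miner who sees their bids, and then deletes and injects any number of bids, gains at most $0.57\sqrt k$ in expectation.*

*Proof.* Her fake bids pay non-negative fees, so her payoff never exceeds $\sum_h\lambda_h\bar r_h$. By Proposition 1 and the Cauchy–Schwarz inequality, her honest expected revenue falls short of this by at most $0.57\sum_h\lambda_h\sqrt{d_h}\le0.57\sqrt k$. ∎

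## 7. Mechanisms for General Coalition Size $c$

### 7.1 Full Insurance from a Convex Potential

Once two users can collude with the miner, a user's utility cannot depend on the other bids. Arguments of this kind underlie the impossibility results for $c\ge2$ in Shi, Chung and Wu (2023).

**Lemma 3.** *In a 2-SCP mechanism, $u_i(\mathbf b)$ depends only on $b_i$.*

*Proof.* Fix $i'\ne i$ and all bids except $b_{i'}$. Apply Lemma 1 to the coalitions $\{i'\}$ and $\{i,i'\}$, letting only $i'$ misreport. Both $r+u_{i'}$ and $r+u_{i'}+u_i$ equal a constant plus $\int_0^{b_{i'}}a_{i'}(t,\mathbf b_{-i'})\,dt$. Their difference is therefore constant in $b_{i'}$. ∎

Under Bayesian truthfulness this restriction can be met. Let $\Phi$ be a symmetric convex function on $[0,1]^N$ with $\Phi(\mathbf 0)=0$. Let $\mathbf a$ be a symmetric allocation rule such that $\mathbf a(\mathbf b)$ is a subgradient of $\Phi$ at $\mathbf b$, and $a_i(\mathbf b)>0$ whenever $b_i>0$.

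> **Mechanism 3 (potential mechanism).** Let $U(t)=\mathbb E[\Phi(t,\mathbf v_{-i})-\Phi(0,\mathbf v_{-i})]$. Allocate according to $\mathbf a$, and set
>
> $$P_i=b_ia_i(\mathbf b)-U(b_i),\qquad r=\Phi(\mathbf b)-\sum_iU(b_i).$$

**Lemma 4.** *Mechanism 3 is valid and $\infty$-SCP, and*

$$\mathrm{Rev}_N=\mathbb E\Big[\Phi(\mathbf v)-\sum_i\big(\Phi(\mathbf v)-\Phi(0,\mathbf v_{-i})\big)\Big]. \tag{6}$$

**Theorem 4.**

*(a) For every plan there is a valid $\infty$-SCP mechanism with $\mathrm{Rev}_N\ge G$ for all $N\ge n$. Hence both revenue bounds of Theorem 2 are attainable with $\infty$-SCP.*

*(b) For $k=1$, $n\ge2$ and every $c\ge2$, the supremum of $\mathrm{Rev}_n$ over valid $c$-SCP mechanisms is the expected second-highest valuation.*

Both results are proved in Appendix A.5. By Theorem 3, the worst-case loss is the same for every coalition size, up to $O(\sqrt k)$.

### 7.2 Adding Sybil-Proofness

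A quadratic potential also resists fake bids, and it uses only the mean of $F$.

> **Mechanism 4.** Let $n\ge2$ and $k'=\min\{k,n/2\}$. If $N<n$, confirm nothing and make no payments. Otherwise let $\bar b_{-i}$ be the average of the bids other than $b_i$, and set
>
> $$a_i=\frac{k'}N\big(1+b_i-\bar b_{-i}\big),\qquad P_i=\frac{k'}N\Big(\frac{b_i^2}2+b_i(\mu-\bar b_{-i})\Big),$$
>
> $$r=\frac{k'}N\Big(\mu\sum_ib_i-\frac1{N-1}\sum_{i<i'}b_ib_{i'}\Big).$$

**Theorem 5.** *Mechanism 4 is valid and $\infty$-SCP. It is U-SP for any $m\ge n$ users and $l\le m$ fake bids. For every $N\ge n$, its expected revenue is exactly $k'\mu^2/2$.*

The proof is in Appendix A.6. In the range covered by CSZZ we have $k'>0.79k$, and $\mu\ge\mu_2$ always holds. This revenue therefore exceeds (1) by a factor of at least $0.79\,e\,(\mu/\mu_2)^2>2.1$. The comparison includes small instances, where the bound in Theorem 2(a) is vacuous.

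Some dependence on the distribution is now unavoidable.

**Theorem 6.** *Let $F$ be supported on $[0,1/2]$. If a valid 2-SCP mechanism is U-SP for $N-l\ge1$ users and $l\ge1$ fake bids, then $\mathrm{Rev}_N\le2\mu kN/l$.*

The proof is in Appendix A.7. Suppose $v=1/2$ with probability $q$ and $v=0$ otherwise, so that $\mathrm{OPT}\to k/2$ as $n\to\infty$. A valid 2-SCP mechanism that tolerates $Cm$ fake bids among $m$ users then has limiting ratio at most $2q(1+C)/C$. This is arbitrarily small for small $q$. Thus Theorem 2 becomes false if 1-SCP is replaced by 2-SCP.

## 8. Discussion

Theorems 2–4 determine the worst-case revenue cost of collusion-proofness in the model of CSZZ up to $O(\sqrt k)$. Three limitations remain.

First, Mechanism 2 uses the distribution $F$, whereas the mechanism of CSZZ and Mechanism 4 each use a single moment. We have not analyzed errors in the prior.

Second, Mechanism 2 is tuned to a lower bound $n$ on the number of users, as the mechanism of CSZZ is tuned to $\lambda_0k$. Its incentive properties hold for every $N$, but its revenue is compared with the optimum for $n$ users. We do not know whether one strongly Sybil-proof TFM can attain the optimal loss for all $N$ simultaneously.

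Third, the mechanisms of Section 7 may have negative fees and revenue at some bid vectors, as the model permits. In Theorem 4, a bid that is rarely confirmed may receive a large rebate when it is. The optimal revenue for $c\ge2$ under Sybil-proofness or non-negative fees remains open.

## Appendix A. Omitted Proofs

### A.1 Proof of Lemma 2

The function $\Lambda$ is increasing and concave, because a geometric mean of non-negative concave functions is concave. Also $\Lambda(0)=0$, and $\Lambda(z)/z$ decreases to $0$. Hence $(z-\Lambda(z))^+$ is non-decreasing.

**Part (a).** The set of offers is compact, since $\Pr[v\ge p]$ is upper semicontinuous in $p$. So the convex hull $H$ of the points $(d,pd)$ is compact. Let $V$ be the largest second coordinate of a point of $H$ whose first coordinate is at most $k$. By Carathéodory's theorem, $V=\sum_h\lambda_hp_hd_h$ for a plan with at most three offers.

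We claim that $\mathrm{OPT}\le V$. Take any auction in the definition of OPT, and let $A$ be the average of its interim allocation rules. By Lemma 1 and individual rationality, $A$ is non-decreasing and the expected total payment is at most $n\,\mathbb E[vA(v)-\int_0^vA]$.

For $z\in[0,1]$, put $I_z=\{v:A(v)>z\}$, $p_z=\inf I_z$ (or $1$ if $I_z$ is empty), and $d_z=n\Pr[v\in I_z]$. Each $(p_z,d_z)$ is an offer. Writing $A=\int_0^1\mathbf 1_{I_z}\,dz$ gives

$$n\,\mathbb E\Big[vA(v)-\int_0^vA\Big]=\int_0^1p_zd_z\,dz,\qquad\int_0^1d_z\,dz=n\,\mathbb EA(v)\le k .$$

The point $\int_0^1(d_z,p_zd_z)\,dz$ lies in $H$, which proves the claim.

The weights $\lambda_hp_h$ sum to at most $1$, so Jensen's inequality gives $\sum_h\lambda_hp_h\Lambda(d_h)\le\Lambda(V)$. Therefore

$$G\ge(V-\Lambda(V))^+\ge\mathrm{OPT}-\Lambda(\mathrm{OPT}). \tag{7}$$

**Part (b).** Assume $\eta<1$. Let $\bar v$ be the top of the support of $F$, and let $p=(1-\eta/2)\bar v$. Choose $D$ with $\Lambda(pD)/(pD)\le\eta/2$, and then $n_0$ with $n_0\Pr[v\ge p]\ge D$. For $n\ge n_0$, the pair $(p,D)$ is an offer.

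If $k\le D$, give this offer weight $k/D$. Then $G\ge(1-\eta/2)kp\ge(1-\eta)k\bar v\ge(1-\eta)\mathrm{OPT}$.

If $k>D$, then $V\ge pD$, and (7) gives $G\ge(1-\eta/2)V\ge(1-\eta)\mathrm{OPT}$. ∎

### A.2 Proof of Theorem 1

Symmetry and NFL are immediate, and $\sum_ia_i\le\sum_sw(1,s)\le k$. UIR holds because $u_i=\int_0^{b_i}\omega_N(t,s_t)\,dt\ge0$. MIR follows from (K4).

**Non-negative fees.** Fix the priority order. For $t<b_i$ we have $s_t\ge\rho_i$. By (K1) and (K3),

$$u_i\le\int_0^{b_i}\omega_N(t,\rho_i)\,dt\le b_i\,w(b_i,\rho_i). \tag{8}$$

Averaging over orders gives $0\le P_i\le b_ia_i$. In particular, $P_i=0$ when $a_i=0$.

**BF.** The bids above $t$ occupy ranks $1,\dots,s_t$. By (K1),

$$\sum_ib_ia_i=\int_0^1\sum_{i:\,b_i>t}a_i\,dt\ge\int_0^1\sum_{s\le s_t}w(t,s)\,dt,\qquad
\sum_iu_i\le\int_0^1\sum_{s\le s_t}\omega_N(t,s)\,dt .$$

Subtracting gives $\sum_iP_i\ge r$.

**1-SCP.** Raising a bid never worsens its rank, so $a_i$ is non-decreasing in $b_i$. Replacing $b_i$ by $0$ lowers $s_t$ by one for $t<b_i$ and changes no other count. Hence

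$$u_i(\mathbf b)+r(\mathbf b)=r(0,\mathbf b_{-i})+\int_0^{b_i}w(t,s_t)\,dt .$$

If $t<b_i$ differs from all other bids, then $w(t,s_t)=a_i(t,\mathbf b_{-i})$. Now apply Lemma 1 with payment $P_i-r$.

**U-BNIC and strong U-SP.** A user of value $v$ faces $m-1$ truthful rivals and submits $l+1\ge1$ arbitrary bids, one of which carries her real transaction. Let $N=m+l$. Fix the rivals' values and the priority order. Let $S_t$ be one plus the number of rivals whose value exceeds $t$.

Let her best-ranked bid have amount $\beta$ and rank $\rho$, and put $\alpha=w(\beta,\rho)$. By (K1), her real transaction has allocation at most $\alpha$. By (8), each of her other bids contributes a non-negative fee under this order. Her utility is therefore at most

$$(v-\beta)\alpha+\int_0^\beta\omega_N(t,s_t)\,dt. \tag{9}$$

Only rivals precede her best bid. For $t<\beta$ this gives $\rho\le S_t\le s_t$, so $w(t,S_t)\le\alpha$ and $\omega_N(t,s_t)\le\omega_N(t,S_t)$. For $t>\beta$ we have $S_t\le\rho$, so $w(t,S_t)\ge\alpha$. Whether $v\ge\beta$ or $v<\beta$, it follows that (9) is at most

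$$\int_\beta^vw(t,S_t)\,dt+\int_0^\beta\omega_N(t,S_t)\,dt .$$

Since $S_t$ has the law of $S_t^m$, (K2) bounds the expectation of this by $\int_0^v\mathbb E\,w(t,S_t^m)\,dt$. By the equality in (K2) for $m$ bids, that is exactly her expected utility from a single truthful bid. The case $l=0$ is U-BNIC. ∎

### A.3 Proof of Proposition 1

**Parameter estimates.** The condition $d>\Lambda(d)$ says $\sqrt d>y+3$. It gives successively $d>9$, $y>1.5$, $\sqrt d>4.5$ and $y>1.74$. Using $\zeta=(1+d)^{-1/2}e^{-y-1/2}$ and $y^2e^{-y}\le4e^{-2}$, we get

$$\zeta\le\frac{0.11}{\sqrt d},\qquad\varepsilon\le\frac{0.66}{\sqrt d},\qquad K\le2.05\,d,\qquad2\zeta K\le0.46\sqrt d<2\sqrt d-1<j<K. \tag{10}$$

Thus the kernels take values in $[0,1]$. Their capacity is at most

$$j+\varepsilon K\le d-2.74\sqrt d+1.36\sqrt d\le d .$$

**Bounds on $\gamma$.** The ratio of the masses of $\mathrm{Bin}(N-1,q)$ at $z+1$ and $z$ is

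$$\frac{(N-1-z)\,q}{(z+1)(1-q)},$$

which is non-decreasing in $N$ and in $q$. These laws therefore increase in the likelihood ratio order. The order survives conditioning on $\{0,\dots,K-1\}$ and implies stochastic dominance. Hence $\gamma(N,q)$ is non-increasing in both arguments, and by continuity this includes $q=1$.

Let $X\sim\mathrm{Bin}(n,d/n)$. The Chernoff bound $\Pr[X\le d-z]\le e^{-z^2/(2d)}$ gives

$$\Pr[X\le j]\le\zeta. \tag{11}$$

The variable $S=1+\mathrm{Bin}(n-1,d/n)$ stochastically dominates $X$, so $\Pr[S\le j]\le\zeta$. Markov's inequality applied to $S-1$ gives $\Pr[S>K]\le d/K\le1/2$. Since $q_t\ge d/n$ for $t<p$, monotonicity yields

$$\gamma(N,q_t)\le2\zeta\qquad\text{for }N\ge n,\ t<p. \tag{12}$$

**Admissibility.** Condition (K1) is clear. Call a level $t$ *active* if $N\ge n$ and $p_0\le t<p$. At other levels $\omega_N=w$, so (K2) and (K4) hold. At an active level,

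$$w(t,s)-\omega_N(t,s)=(1-\varepsilon)\big[\mathbf 1\{s\le j\}-\gamma(N,q_t)\mathbf 1\{s\le K\}\big]. \tag{13}$$

For (K2), the expectation of (13) at $s=S_t^m$ is

$$(1-\varepsilon)\Pr[S_t^m\le K]\,\big(\gamma(m,q_t)-\gamma(N,q_t)\big).$$

This is non-negative for $m\le N$ and zero for $m=N$.

For (K4), (10) and (12) give $\gamma(N,q_t)\le j/K$. The partial sums of (13) are then non-negative, because $\min\{s,j\}\ge(j/K)\min\{s,K\}$.

For (K3), both sides vanish if $s>K$. If $s\le K$, integration by parts gives

$$\beta w(\beta,s)-\int_0^\beta w(t,s)\,dt=\int_0^\beta t\,x'(t)\,dt=2\zeta\,\big|[0,\beta]\cap[p_0,p)\big| .$$

By (12) and (13), the right side is at least $\int_0^\beta(\omega_N-w)(t,s)\,dt$. This is (K3).

**Revenue.** Formula (5) shows $r\le\bar r$. For $N\ge n$ and $t<p$, the count $s_t\sim\mathrm{Bin}(N,q_t)$ stochastically dominates $X$. By (10)–(12),

$$\bar r-\mathrm{Rev}_N\le p\,(j\zeta+2\zeta K)\le0.57\,p\sqrt d .$$

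Moreover,

$$\bar r\ge p\,j\Big(1-\varepsilon-\frac1{1+d}\Big)\ge p\,\big(d-(y+1.66)\sqrt d-2\big).$$

Since $2<0.77\sqrt d$, we conclude that $\bar r-0.57p\sqrt d\ge p\,(d-(y+3)\sqrt d)=p\,(d-\Lambda(d))$. ∎

### A.4 Proof of Theorem 3

Since $\mathrm{Rev}_n\le\mathrm{OPT}$, we may assume that $k$ exceeds any fixed constant. All implied constants below are absolute.

Let $q=k/n$. Choose a positive density with

$$\Pr[v>\tfrac12]=q,\qquad\Pr[v\ge1-\tfrac1k]=\tfrac{k-1}n,\qquad\mathbb E[v\mid v\le\tfrac12]\le\tfrac1n .$$

Demand at price $1-1/k$ has mean $k-1$ and variance at most $k$. Posting this price with random rationing shows that

$$\mathrm{OPT}\ge(1-1/k)(k-1-\sqrt k)\ge k-2-\sqrt k. \tag{14}$$

Call a user *high* if her value exceeds $1/2$. Let $X\sim\mathrm{Bin}(n,q)$ be the number of high users, and put

$$\pi_s=\Pr[X=s],\qquad R(s)=\mathbb E[r\mid X=s],\qquad W(s)=\mathbb E\Big[\sum_{i\text{ high}}u_i\,\Big|\,X=s\Big]\ge0 .$$

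Also put $\Delta(s)=R(s)-R(s-1)$ and $L=k+1-\mathrm{Rev}_n$. We bound $L$ from below.

**Step 1: users keep at most $L$.** BF and UIR give $r+\sum_{i\text{ high}}u_i\le\sum_iv_i$. Hence

$$R(s)+W(s)\le s+1,\qquad\text{and so}\qquad\mathbb E\,W(X)\le L. \tag{15}$$

**Step 2: revenue can fall only slowly.** By 1-SCP and Lemma 1, $r+u_i$ is non-decreasing in $b_i$. Draw $\mathbf v$ conditional on $X=s\ge1$, pick a high user $i$ uniformly, and redraw her value conditional on its being at most $1/2$. The resulting vector $\mathbf v'$ has the law of the values conditional on $X=s-1$. Also

$$r(\mathbf v)+u_i(\mathbf v)\ge r(\mathbf v')+u_i(\mathbf v')\ge r(\mathbf v').$$

Taking expectations gives $s\Delta(s)\ge-W(s)$. By (15), $\sum_ss\pi_s\Delta(s)^-\le L$.

**Step 3: rises and falls balance.** By U-BNIC, 1-SCP and Lemma 1, the interim expectations of $u_i$ and of $r+u_i$ at bid $t$ both equal a constant plus $\int_0^t\mathbb E\,a_i(z,\mathbf v_{-i})\,dz$. So $\mathbb E[r\mid v_i]$ is constant, and $\mathbb E[Xr]=k\,\mathrm{Rev}_n$.

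The identity $s\pi_s=\frac q{1-q}(n-s+1)\pi_{s-1}$ now gives

$$\sum_{s=1}^ns\pi_s\Delta(s)=\mathbb E[Xr]-\frac q{1-q}\,\mathbb E[(n-X)r]=0 .$$

Together with Step 2, this shows

$$\sum_{s=1}^ns\pi_s\Delta(s)^+\le L. \tag{16}$$

**Step 4: revenue must saturate early.** Fix an integer $1\le s_0\le k$. By (15), $R(s)\le s_0$ for $s<s_0$. Therefore

$$\mathrm{Rev}_n\le s_0+\sum_{s\ge s_0}\Delta(s)^+\Pr[X\ge s].$$

The ratio $\pi_{s+1}/\pi_s$ decreases in $s$, and hence so does $\Pr[X\ge s]/(s\pi_s)$. By (16), the last sum is at most $L/(s_0\pi_{s_0})$. Rearranging,

$$L\ge\frac{k+1-s_0}{1+1/(s_0\pi_{s_0})}\ge(k+1-s_0)\Big(1-\frac1{s_0\pi_{s_0}}\Big). \tag{17}$$

**Step 5: choice of $s_0$.** Let $\sigma=\sqrt{k(1-q)}$ and $s_0=\lceil k-\sigma(\sqrt{\ln k}-1)\rceil$. For $0<s<n$, the standard bound on binomial coefficients (Ash 1965, Lemma 4.7.1) is

$$\binom ns\ge\frac{e^{nH(s/n)}}{\sqrt{8s(1-s/n)}},$$

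where $H$ is the binary entropy in nats. It implies $\pi_s\ge(8s)^{-1/2}e^{-nD(s/n\|q)}$, where $D$ is the binary relative entropy. For $0<z\le q$,

$$D(z\|q)=\int_z^q\frac{t-z}{t(1-t)}\,dt\le\frac{(q-z)^2}{2z(1-q)} .$$

Since $k/s_0=1+O(\sqrt{(\ln k)/k})$, it follows that

$$nD(s_0/n\|q)\le\frac k{s_0}\cdot\frac{(\sqrt{\ln k}-1)^2}2=\frac{\ln k}2-\sqrt{\ln k}+O(1).$$

Thus $s_0\pi_{s_0}=\Omega(e^{\sqrt{\ln k}})$, and (17) gives $L\ge\sigma\sqrt{\ln k}-O(\sqrt k)$. Combining this with (14) proves the theorem. ∎

### A.5 Proofs of Lemma 4 and Theorem 4

**Lemma 4.** We use the subgradient inequality

$$\Phi(\mathbf b)+\mathbf a(\mathbf b)\cdot(\mathbf v-\mathbf b)\le\Phi(\mathbf v). \tag{18}$$

Since $\mathbf a\ge0$, the function $\Phi$ is non-decreasing, so $u_i=U(b_i)\ge0$. Since $U(0)=0$, NFL holds. If $a_i=0$, then $b_i=0$ and hence $P_i=0$. Taking $\mathbf v=\mathbf 0$ in (18) gives $\sum_iP_i-r=\mathbf b\cdot\mathbf a-\Phi(\mathbf b)\ge0$, which is BF.

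A user of value $v$ who bids $\beta$ expects utility $U(\beta)+(v-\beta)\mathbb E\,a_i(\beta,\mathbf v_{-i})$. By (18), this is at most $U(v)$, so U-BNIC holds.

If $\mathbf b$ agrees with $\mathbf v$ outside $T$, the joint utility of the miner and $T$ is

$$\Phi(\mathbf b)+\mathbf a(\mathbf b)\cdot(\mathbf v-\mathbf b)-\sum_{i\notin T}U(v_i).$$

By (18), this is largest at $\mathbf b=\mathbf v$, which proves $\infty$-SCP. Formula (6) follows from the definition of $U$. ∎

**Theorem 4(a).** Let $b_{(s)}$ be the $s$-th largest bid, with $b_{(s)}=0$ for $s>N$. The function $\Phi_j=\sum_{s\le j}b_{(s)}$ is convex, and confirming the top $j$ bids with uniform tie-breaking gives a subgradient. We have

$$\Phi_j(\mathbf b)-\Phi_j(0,\mathbf b_{-i})=(b_i-b_{(j+1)})^+ .$$

So the right side of (6) equals $j\,\mathbb E\,v_{(j+1)}$ for $\Phi_j$.

Consider an offer with $p>0$ and $d>\Lambda(d)$, and take $j$ from (2). For $N\ge n$, (10) and (11) give

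$$j\,\mathbb E\,v_{(j+1)}\ge p\,j(1-\zeta)\ge p\,\big(d-(y+1.11)\sqrt d-1\big)>p\,(d-\Lambda(d)). \tag{19}$$

Summing over these offers of the plan, use the potential

$$\Phi=(1-\delta)\sum_h\lambda_h\Phi_{j_h}+\frac\delta N\sum_ib_i,\qquad0<\delta<1 .$$

The corresponding allocation has $0<a_i\le1$ and $\sum_ia_i\le k$, so Lemma 4 applies. Formula (6) is linear in $\Phi$ and vanishes on the last term. The final inequality in (19) is strict and does not involve $N$. Hence a small enough $\delta$ gives $\mathrm{Rev}_N\ge G$ for all $N\ge n$.

**Theorem 4(b).** The potential $(1-\delta)\Phi_1+\frac\delta N\sum_ib_i$ earns $(1-\delta)\mathbb E\,v_{(2)}$ for every $\delta\in(0,1)$.

Conversely, take a valid 2-SCP mechanism. By Lemma 3, symmetry and NFL, $u_i=U(b_i)$ for some $U$ with $U(0)=0$. Define $\Phi=r+\sum_iU(b_i)$. By 1-SCP and Lemma 1,

$$\Phi(\mathbf b)-\Phi(0,\mathbf b_{-i})=\int_0^{b_i}a_i(t,\mathbf b_{-i})\,dt\ge0 .$$

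By U-BNIC, the expectation of this over the other bids is $U(b_i)$, so (6) holds. Keep only the subtracted term of a highest bidder $i^*$. This gives $\mathrm{Rev}_n\le\mathbb E\,\Phi(0,\mathbf v_{-i^*})$. Finally, BF and $k=1$ give $\Phi(\mathbf b)\le\sum_ib_ia_i\le\max_ib_i$, so $\Phi(0,\mathbf v_{-i^*})\le v_{(2)}$. ∎

### A.6 Proof of Theorem 5

For $N<n$, validity and $\infty$-SCP are trivial. For $N\ge n$, let $\kappa_N=k'/N\le1/2$ and consider the convex function

$$\Phi(\mathbf b)=\kappa_N\Big(\sum_ib_i+\frac1{2(N-1)}\sum_{i<i'}(b_i-b_{i'})^2\Big).$$

Its gradient is the allocation of Mechanism 4. It satisfies $\kappa_Nb_i\le a_i\le1$ and $\sum_ia_i=k'$. Integrating the interim allocation gives $U(t)=\kappa_N\psi(t)$, where

$$\psi(t)=(1-\mu)t+t^2/2\ge t^2/2 .$$

Substituting into Mechanism 3 yields the stated $P_i$ and $r$. Lemma 4 gives validity and $\infty$-SCP, and

$$\mathrm{Rev}_N=\kappa_N\big(N\mu^2-N\mu^2/2\big)=k'\mu^2/2 .$$

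For U-SP, suppose one of $m\ge n$ users has value $v$ and adds fake bids $\beta_1,\dots,\beta_l$, with $1\le l\le m$. Put $N=m+l$, $B=\sum_h\beta_h$ and $Q=\sum_h\beta_h^2\ge B^2/l$. The utility of her real bid falls by

$$(\kappa_m-\kappa_N)\psi(v)=\kappa_N\frac lm\psi(v)\ge\frac{\kappa_N\,l\,v^2}{2(N-1)}. \tag{20}$$

The expected total fee of her fake bids is

$$\kappa_N\sum_h\Big[\frac{\beta_h^2}2+\beta_h\,\frac{l\mu-v-B+\beta_h}{N-1}\Big]\ \ge\ \frac{\kappa_N}{N-1}\Big[\frac{N+1}2\,Q-B^2-vB\Big].$$

Since $N+1-2l\ge1$, the last bracket is at least $B^2/(2l)-vB\ge-lv^2/2$. So the fake bids earn no more than the loss in (20). ∎

### A.7 Proof of Theorem 6

Consider the mechanism with $N$ bids. By Lemma 3, symmetry, NFL and U-BNIC, we have $u_i(\mathbf b)=U(b_i)$ with $U(t)=\int_0^tA$. Here $A$ is the interim allocation rule, which is non-decreasing.

A user of value $0$ among $N-l$ users has honest utility $0$. If she adds $l$ fake bids equal to $1$, each fake bid $i$ pays $a_i-U(1)$. Her utility is then at least $lU(1)-k$, so U-SP forces $U(1)\le k/l$. It follows that

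$$A(1/2)\le2\int_{1/2}^1A(t)\,dt\le\frac{2k}l .$$

By BF and UIR, and because $F$ is supported on $[0,1/2]$,

$$\mathrm{Rev}_N\le N\,\mathbb E[vA(v)]\le N\mu\,A(1/2)\le\frac{2\mu kN}l .$$

∎
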